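\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\D}{\mathcal{D}}

\title{Piercing Pairwise Intersecting Disks in Any Normed Plane by Five Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an arbitrary norm in the plane, and a set $\D$ of pairwise intersecting disks of arbitrary radii in this norm, we show that five points always pierce $\D$. Equivalently, five points pierce any set of pairwise intersecting homothets of a centrally symmetric planar convex body. This improves Gr\"unbaum's bound of seven from 1959, and is within one of the lower bound of four.
\end{abstract}

\section{Introduction}

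By Helly's theorem~\cite{Helly23}, a finite set of convex objects in the plane can be pierced by one point if every three of them have a point in common. If the objects only intersect in pairs, then no constant number of points is enough, as segments in general position show. Gallai asked what happens for Euclidean disks. Gr\"unbaum~\cite{Gr59} showed that four points may be necessary, and Danzer~\cite{Danzer86} and Stach\'o~\cite{Stacho81} proved that four are sufficient. Har-Peled et al.~\cite{HarPeled21} gave a simple proof and a linear-time algorithm for five points, and Carmi et al.~\cite{Carmi18} gave a linear-time algorithm for four.

It is natural to ask how much of this depends on the Euclidean metric. There are two standard ways to change the metric. The first is to add obstacles. For geodesic disks in a simple polygon, Bose et al.~\cite{Bose21} proved a bound of 14, and Abu-Affash, Carmi, and Maman~\cite{ACM21} reduced it to five. Their proof computes with Euclidean angles and distances throughout.

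The second way, which is much older, is to change the norm. The disks of a norm are the positive homothets of a centrally symmetric convex body, and every such body defines a norm. In 1959, Gr\"unbaum~\cite{Gr59} proved that seven points pierce any set of pairwise intersecting disks in any normed plane. Dumitrescu and Jiang~\cite{DJ11} review the known bounds, and to the best of our knowledge the bound of seven has not been improved. Smaller bounds are known for particular norms, such as the Euclidean norm and the maximum norm, and for disks of equal radii, where three points suffice; see Karasev~\cite{Karasev00}. For homothets of a convex body that is not symmetric, Kim et al.~\cite{Kim06} proved a bound of 16.

In this paper, we show that the five-point bound holds for every norm.

\begin{theorem}\label{thm:main}
Given a norm in the plane, and a set $\D$ of pairwise intersecting disks in this norm, five points are sufficient to pierce all the disks in $\D$.
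\end{theorem}

Our proof starts from an idea of Har-Peled et al.~\cite{HarPeled21}: scan the disks by increasing radius until their common intersection becomes empty, and spend one point on the disks seen before that moment. In the Euclidean plane, they use a sum of angles to find two disks with a lens angle of at least $2\pi/3$, and they pierce the remaining disks by four points placed around this lens. These angle computations are not available in a general norm. We replace them by a dichotomy for a triangle that is inscribed in the unit circle and contains its center. If the line of some side passes within distance $1/3$ of the center, then we use four points, which are modeled on theirs (Lemma~\ref{lem:wide}). Otherwise, we use a different construction with three points (Lemma~\ref{lem:narrow}). Both lemmas hold for every norm, and their thresholds match exactly.

\section{The Setup and Preliminaries}

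Let $\|\cdot\|$ be a norm in the plane and let $K$ be its closed unit disk. The \emph{disk} with center $c$ and radius $r>0$ is $D(c,r)=c+rK$. Two disks $D(c,r)$ and $D(c',r')$ intersect if and only if $\|c-c'\|\le r+r'$. The norm is \emph{strictly convex} if the boundary of $K$ contains no segment.

\begin{lemma}\label{lem:reduction}
It is sufficient to prove Theorem~\ref{thm:main} for finite sets of disks in strictly convex norms.
\end{lemma}
\begin{proof}
Let $\D$ be finite and let the norm be arbitrary. Choose a Euclidean norm $|\cdot|$ with $|x|\le\|x\|$ for all $x$. For $0<\varepsilon\le\frac12$, the norm $\|x\|_\varepsilon=(1-\varepsilon)\|x\|+\varepsilon|x|$ is strictly convex, and
\[
(1-\varepsilon)\|x\|\le\|x\|_\varepsilon\le\|x\|.
\]
The disks of the new norm with the same centers and radii are pairwise intersecting, so five points pierce them. We may assume that each of these points lies in one of the new disks, so the points stay in a bounded set as $\varepsilon\to0$. They pierce the disks $D(c,r/(1-\varepsilon))$, for all $D(c,r)\in\D$. Hence, the limit of a convergent sequence of these 5-tuples pierces $\D$.

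If $\D$ is infinite, then regard its disks as closed subsets of the sphere $\mathbb{S}^2=\mathbb{R}^2\cup\{\infty\}$. The 5-tuples that pierce a given disk form a closed subset of the compact space $(\mathbb{S}^2)^5$. Any finitely many of these subsets intersect, and therefore all of them do. Points at $\infty$ can be discarded.
\end{proof}

From now on, the norm is strictly convex and $\D=\{D_1,\dots,D_m\}$, where $D_i=D(c_i,r_i)$ and $r_1\le r_2\le\dots\le r_m$. The set $\D$ is \emph{Helly} if its disks have a common point.

Assume that $\D$ is not Helly, and let $k$ be the smallest index such that $D_1\cap\dots\cap D_k=\emptyset$. Let $z$ be a point of $D_1\cap\dots\cap D_{k-1}$ that is closest to $c_k$. (In~\cite{HarPeled21}, $D_k$ is called the smallest destroyer and $z$ is called the extreme point.) After a translation and a scaling, we may assume that
\[
z=0 \quad\text{and}\quad r_k=1 .
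\]
Thus $\|c_k\|>1$. Let $I$ consist of $k$ and of the indices $i<k$ for which $z$ is on the boundary of $D_i$. For each $i\in I$, let $v_i=c_i/\|c_i\|$.

\begin{lemma}\label{lem:hull}
The origin is in the convex hull of $\{v_i:i\in I\}$.
\end{lemma}
\begin{proof}
Otherwise, all these vectors lie in an open half-plane bounded by a line through the origin. Let $a$ be a unit vector on this line. Let $b$ be a vector that is parallel to a supporting line of $K$ at $a$ and points into the half-plane. Write $v_i=\lambda_ia+\mu_ib$, where $\mu_i>0$.

The disk $K$ lies between the lines $a+\mathbb{R}b$ and $-a+\mathbb{R}b$, and, by strict convexity, it touches them only at $a$ and $-a$. Hence $|\lambda_i|<1$, and $\lambda_ia$ is an interior point of $K$. It follows that $v_i-\delta b$ is an interior point of $K$ for $0<\delta\le\mu_i$.

Therefore, moving $z$ slightly in the direction $b$ strictly decreases its distance to $c_i$, for every $i\in I$. The moved point is still in $D_1\cap\dots\cap D_{k-1}$ and is closer to $c_k$, a contradiction.
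\end{proof}

\begin{lemma}\label{lem:constraints}
For every disk $D(c,r)\in\D$ and every $i\in I$, we have $\|c-v_i\|\le r+1$.
\end{lemma}
\begin{proof}
Let $E=D(c,r+1)$. If $i\in I$ and $i<k$, then $c_i=r_iv_i$ and $r_i\le1$. Since $D(c,r)$ intersects $D_i$,
\[
\|c-v_i\|\le\|c-c_i\|+\|c_i-v_i\|\le(r+r_i)+(1-r_i)=r+1 .
\]
Thus $v_i\in E$. Since $D(c,r)$ intersects $D_k$, we also have $c_k\in E$.

The vector $c_k$ is a positive multiple of $v_k$. So, by Lemma~\ref{lem:hull}, the origin is in the convex hull of $c_k$ and the vectors $v_i$ with $i\in I\setminus\{k\}$. Hence $0\in E$. Finally, since $\|c_k\|>1$, the point $v_k$ lies on the segment between $0$ and $c_k$, and therefore $v_k\in E$.
\end{proof}

We say that two distinct unit vectors form a \emph{wide pair} if the line through them contains a point of norm at most $\frac13$. In particular, $v$ and $-v$ form a wide pair. The following lemma deals with pairs that are not wide.

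\begin{lemma}\label{lem:narrow}
Let $w$ and $w'$ be distinct unit vectors that do not form a wide pair. Let $c=\alpha w+\beta w'$, where $\alpha,\beta\ge0$, and let $r\ge1$. If $\|c+w\|\le r+1$ and $\|c+w'\|\le r+1$, then $D(c,r)$ contains at least one of the points $0$ and $w+w'$.
\end{lemma}
\begin{proof}
Assume that $\|c\|>r$ and, w.l.o.g., that $\alpha\ge\beta$. Let $\sigma=\alpha+\beta+1$, and let
\[
d=c-(w+w')=(\alpha-1)w+(\beta-1)w'.
\]
We have to show that $\|d\|\le r$. The triangle inequality gives $\|c+w\|\ge\alpha+1-\beta$. Moreover, the point $(c+w)/\sigma$ is on the line through $w$ and $w'$, so $\|c+w\|\ge\sigma/3$. Hence,
\begin{equation}\label{eq:two}
\alpha-\beta\le r \qquad\text{and}\qquad \sigma\le3(r+1).
\end{equation}
We distinguish between four cases.

\smallskip\noindent
{\bf Case~1:} $\alpha\le1$. Since $\alpha+\beta\ge\|c\|>r\ge1$, we have $\|d\|\le2-\alpha-\beta<1\le r$.

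\smallskip\noindent
{\bf Case~2:} $\beta\le1<\alpha$. By~\eqref{eq:two}, $\|d\|\le(\alpha-1)+(1-\beta)\le r$.

\smallskip\noindent
{\bf Case~3:} $\beta>1$ and $\alpha+1\ge2\beta$. We have
\[
d=\frac{\beta-1}{\beta}\,(c+w)+\frac{\alpha+1-2\beta}{\beta}\,w ,
\]
and both coefficients are nonnegative. Thus, by~\eqref{eq:two},
\[
\|d\|\le\frac{(\beta-1)(r+1)+\alpha+1-2\beta}{\beta}=r+\frac{\alpha-\beta-r}{\beta}\le r .
\]

\noindent
{\bf Case~4:} $\beta>1$ and $\alpha+1<2\beta$. We have
\[
d=\frac{2\alpha-\beta-1}{\sigma}\,(c+w)+\frac{2\beta-\alpha-1}{\sigma}\,(c+w').
\]
Both coefficients are nonnegative, and their sum is $1-3/\sigma$. Thus, by~\eqref{eq:two},
\[
\|d\|\le\Bigl(1-\frac3\sigma\Bigr)(r+1)\le r . \qedhere
\]
\end{proof}

In the following, we define four points for a wide pair $v,v'$. Call the direction of the line through $v$ and $v'$ \emph{horizontal}. The \emph{height} is a linear function that is constant on horizontal lines and whose maximum on $K$ is $1$. Let $s$ and $s'$ be the endpoints of the horizontal chord of $K$ at height $\frac13$, and let
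\[
o=\tfrac12(v+v'),\qquad e=\tfrac12(s-s'),\qquad u=\tfrac32(s+s').
\]
We define
\[
S(v,v')=\{o+e,\ o-e,\ o+u,\ o-u\}.
\]

\begin{observation}\label{obs:segment}
The points $o+e$ and $o-e$ lie on the segment $\overline{vv'}$.
\end{observation}
\begin{proof}
By strict convexity, $\overline{vv'}$ is an entire horizontal chord of $K$. The absolute value of the height of a point is at most its norm, so the height of this chord is in $[-\frac13,\frac13]$. The length of a horizontal chord of $K$ is a concave and even function of its height. Therefore, $\overline{vv'}$ is at least as long as $\overline{ss'}$.
\end{proof}

We use coordinates in which $(x,y)$ stands for $xe+yu$. Then $y$ is the height, $s=(1,\frac13)$, and $s'=(-1,\frac13)$. For $|y|\le1$, let $g(y)=\max\{x:(x,y)\in K\}$. For $r>0$ and $|y|\le r$, let $g_r(y)=r\,g(y/r)$. Since $K=-K$, we have
\begin{equation}\label{eq:row}
(x,y)\in rK \quad\Longleftrightarrow\quad |y|\le r \ \text{ and } \ -g_r(-y)\le x\le g_r(y).
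\end{equation}
The function $g$ is concave and $g(\frac13)=g(-\frac13)=1$, but $g$ need not be even. Reflecting $K$ by $(x,y)\mapsto(-x,y)$ replaces $g(y)$ by $g(-y)$ and preserves all these properties.

\begin{observation}\label{obs:g}
The function $g$ satisfies the following:
\begin{enumerate}
\item[(i)] $g(y)\ge1$ for $|y|\le\frac13$, and $g(y)\le1$ for $\frac13\le|y|\le1$;
\item[(ii)] $g(y)\ge2-3|y|$ for $\frac13\le|y|\le\frac23$; and
\item[(iii)] $g_{r+1}(y)\le g_r(y)+2$ for $r\ge1$ and $|y|\le\frac{r+1}3$.
\end{enumerate}
\end{observation}
\begin{proof}
Item (i) follows from concavity. By reflection, it is sufficient to prove the other two items for $y\ge0$.

Since $K$ has a point at height $1$, we have $g(1)\ge-g(-1)\ge-1$. Concavity on $[\frac13,1]$ now gives Item (ii).

For Item (iii), let $y_0=\frac{r+1}3$, and notice that $\frac13<\frac{y_0}r\le\frac23$. By Item (ii),
\[
g_{r+1}(y_0)-g_r(y_0)\le(r+1)-(2r-3y_0)=2 .
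\]
Let $0\le y<y_0$. The average slope of $g_{r+1}$ on $[y,y_0]$ is that of $g$ on $[\frac y{r+1},\frac{y_0}{r+1}]$. The average slope of $g_r$ on $[y,y_0]$ is that of $g$ on $[\frac yr,\frac{y_0}r]$. By concavity, the first slope is at least the second. Therefore, $g_{r+1}(y)-g_r(y)\le g_{r+1}(y_0)-g_r(y_0)\le2$.
\end{proof}

\begin{lemma}\label{lem:wide}
Let $v,v'$ be a wide pair and let $r\ge1$. If $\|c-v\|\le r+1$ and $\|c-v'\|\le r+1$, then $D(c,r)$ contains a point of $S(v,v')$.
\end{lemma}
\begin{proof}
Write $c-o=(x,y)$. By Observation~\ref{obs:segment}, the disk $D(c,r+1)$ contains $o+e$ and $o-e$. That is, both $(x+1,y)$ and $(x-1,y)$ are in $(r+1)K$. We have to show that $rK$ contains one of the four points $(x\pm1,y)$ and $(x,y\pm1)$. Assume that it contains none of them.

Since $K=-K$, we may assume that $y\ge0$. By~\eqref{eq:row}, we have $y\le r+1$ and
\begin{equation}\label{eq:hyp}
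x+1\le g_{r+1}(y) \qquad\text{and}\qquad x-1\ge-g_{r+1}(-y).
\end{equation}
Since $r\ge1$, we have $|y-1|\le r$. As $(x,y-1)\notin rK$, either $x>g_r(y-1)$ or $x<-g_r(1-y)$. Reflecting both $K$ and the point $(x,y)$ exchanges these two options and preserves the assumptions. So, we may assume that
\begin{equation}\label{eq:right}
x>g_r(y-1).
\end{equation}
We distinguish between two cases.

\smallskip\noindent
{\bf Case~1:} $y\ge\frac{r+1}3$. Let $h=\frac y{r+1}$ and $h'=\frac{y-1}r$. Then $\frac13\le h\le1$ and $h'=h-\frac{1-h}r$. Since $r\ge1$, this gives
\[
-\tfrac13\le2h-1\le h'\le h .
\]
By Observation~\ref{obs:g}(i), $g(h)\le1=g(-\frac13)$, and thus $g(h')\ge g(h)$ by concavity. By~\eqref{eq:hyp},
\[
x\le(r+1)g(h)-1\le r\,g(h)\le r\,g(h')=g_r(y-1),
\]
which contradicts~\eqref{eq:right}.

\smallskip\noindent
{\bf Case~2:} $y<\frac{r+1}3$. In particular, $y<\frac{2r}3$. By~\eqref{eq:hyp} and Observation~\ref{obs:g}(iii),
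\[
x-1\le g_r(y) \qquad\text{and}\qquad x+1\ge-g_r(-y).
\]
Since neither $(x-1,y)$ nor $(x+1,y)$ is in $rK$, it follows from~\eqref{eq:row} that
\begin{equation}\label{eq:miss}
x-1<-g_r(-y) \qquad\text{and}\qquad x+1>g_r(y).
\end{equation}
Hence $g_r(y)+g_r(-y)<2\le2r$, and so $y>\frac r3$ by Observation~\ref{obs:g}(i). Observation~\ref{obs:g}(ii) now gives
\[
g_r(-y)\ge2r-3y>r-1 .
\]
Moreover, combining~\eqref{eq:right} with the first inequality of~\eqref{eq:miss}, we get
\begin{equation}\label{eq:sum}
g_r(y-1)+g_r(-y)<1 .
\end{equation}
Since $\frac r3<y<\frac{r+1}3$ and $r\ge1$, we have $-\frac{2r}3<y-1<\frac r3$.
\begin{itemize}
\item If $y-1\ge-\frac r3$, then $g_r(y-1)\ge r$ by Observation~\ref{obs:g}(i). The left side of~\eqref{eq:sum} is then at least $2r-1\ge1$.
\item If $y-1<-\frac r3$, then $g_r(y-1)\ge2r-3(1-y)$ by Observation~\ref{obs:g}(ii). The left side of~\eqref{eq:sum} is then at least $(2r-3+3y)+(2r-3y)=4r-3\ge1$.
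\end{itemize}
Both options contradict~\eqref{eq:sum}.
\end{proof}

\section{The Algorithm}

In this section, we describe the piercing set $S$. Its first point is $z$, which takes care of the disks that precede $D_k$. The other points depend on at most three of the vectors $v_i$.

Let $V$ be an inclusion-minimal subset of $\{v_i:i\in I\}$ whose convex hull contains the origin. Such a subset exists by Lemma~\ref{lem:hull}. By Carath\'eodory's theorem, $V$ consists either of two opposite vectors, or of the three vertices of a triangle that contains the origin in its interior. Two opposite vectors form a wide pair, so one of the following two cases holds:
\begin{itemize}
\item[(i)] $V$ contains a wide pair;
\item[(ii)] $V$ consists of the vertices of a triangle with the origin in its interior, and it contains no wide pair.
\end{itemize}
Algorithm~\ref{alg:main} returns at most five points in Case (i) and four points in Case (ii), in the coordinates of Step~3.

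\begin{algorithm}[H]
\caption{\emph{Compute $S$}}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{if} $\D$ is Helly \textbf{then return} a common point of its disks
\STATE sort the disks by radius, and find the index $k$ and the point $z$
\STATE translate and scale so that $z=0$ and $r_k=1$, and find the set $V$
\IF{$V$ contains a wide pair $v,v'$}
\STATE \textbf{return} $S=\{0\}\cup S(v,v')$
\ELSE
\STATE \textbf{return} $S=\{0\}\cup\{-v-v' : v,v'\in V,\ v\ne v'\}$
\ENDIF
\end{algorithmic}
\end{algorithm}

\section{Correctness}

Assume that $\D$ is not Helly, and let $D_j=D(c,r)$ be a disk in $\D$. We prove that $D_j$ contains a point of $S$. If $j<k$, then $D_j$ contains $z=0$. Otherwise, $r\ge r_k=1$, and Lemma~\ref{lem:constraints} gives
\begin{equation}\label{eq:large}
\|c-v\|\le r+1 \qquad\text{for every } v\in V.
\end{equation}

\subsection{Case (i): $V$ contains a wide pair}
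Let $v,v'$ be the pair chosen by the algorithm. By~\eqref{eq:large} and Lemma~\ref{lem:wide}, $D_j$ contains a point of $S(v,v')\subseteq S$.

\subsection{Case (ii): $V$ contains no wide pair}
The origin is in the interior of the triangle whose vertex set is $-V$. Hence, the three cones spanned by pairs of vectors of $-V$ cover the plane. Choose distinct $v,v'\in V$ such that $c$ is in the cone spanned by $w=-v$ and $w'=-v'$.

Since $K=-K$ and the pair $v,v'$ is not wide, the pair $w,w'$ is not wide either. By~\eqref{eq:large}, we have $\|c+w\|\le r+1$ and $\|c+w'\|\le r+1$. Thus, by Lemma~\ref{lem:narrow}, $D_j$ contains $0$ or $w+w'=-v-v'$, and both points are in $S$.

\medskip
Together with Lemma~\ref{lem:reduction}, this completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have shown that, in every normed plane, pairwise intersecting disks of arbitrary radii can be pierced by five points. Since the Euclidean norm may require four~\cite{Gr59}, the best bound that is valid for all norms is either four or five. We have not determined which. Our construction uses a fifth point only in Case (i).

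The proof relies on the linear structure of the plane and does not apply in the presence of obstacles. In particular, it does not close the gap between four and five for geodesic disks in a simple polygon~\cite{ACM21}. It also uses central symmetry, and we do not know whether five points suffice for homothets of every planar convex body.

\end{document}
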